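\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand\R{{\mathbb R}}
\newcommand\G{\mathcal G}
\newcommand\K{\mathcal K}
\newcommand\EE{\mathcal E}
\newcommand\eps{\varepsilon}
\newcommand\nodd{n_{\rm odd}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sech}{sech}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A degree formula for positive bound states\\ of the $L^2$-critical NLSE on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive solutions with prescribed mass of the focusing quintic Schr\"odinger equation on an arbitrary noncompact metric graph with finitely many edges. We prove that compactness can fail only at the integer multiples of the half-soliton mass, and we compute the topological degree of the problem at every other mass. It is given by an explicit rational generating function, which depends only on the degrees of the vertices and the number of half-lines. As a consequence, every graph other than a star carries positive solutions for a whole interval of masses. We also show that positive solutions exist for all large masses, in a number that grows at least linearly, unless the graph is a tree with at most one vertex of odd degree. On these trees there are none for large masses.
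\end{abstract}

\noindent{\small Keywords: metric graphs, critical nonlinear Schr\"odinger equation, prescribed mass, mass quantization, topological degree.}

\section{Introduction}

This paper is concerned with the positive solutions $u\in H^1(\G)$ of
\begin{equation}\label{nls}
u''+u^5=\lambda u,\qquad \int_\G u^2\,dx=\mu,
\end{equation}
on a noncompact metric graph $\G$, with Kirchhoff conditions at the vertices. The mass $\mu$ is given, while the frequency $\lambda$ is unknown. These solutions are the positive critical points, at fixed mass, of the $L^2$-critical energy
\[
E(u)=\frac12\int_\G|u'|^2\,dx-\frac16\int_\G|u|^6\,dx .
\]
On dilation invariant graphs the problem is rigid. If $\G$ is a \emph{star}, made of $N\ge1$ half-lines with a common origin, positive solutions exist only for $\mu=Nm$, where
\[
m:=\mu_{\R^+}=\mu_\R/2=\pi\sqrt3/4
\]
is the mass of a half-soliton. Adami, Serra and Tilli \cite{ast} discovered that bounded edges can break this rigidity. They sorted graphs into four topological classes, and showed that in two of them $E$ can have a minimizer for a whole interval of masses. Minimization, however, can succeed only when $m\le\mu\le2m$, and even there it fails on nearly all graphs with a tip or a cycle covering. This leaves open the underlying question: for which masses does a graph carry a positive solution, and how is this related to its topology?

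We approach the question by counting the solutions with signs. If $\mu$ is not a multiple of $m$, the positive solutions form a compact set, and hence have a topological degree $D_\G(\mu)$. To describe it, let
\begin{equation}\label{defP}
Q_d(x)=\sum_{k=0}^d(-1)^k\binom dk x^{\min(2k,d)},\qquad
P_\G(x)=\frac{\prod_{v}Q_{d_v}(x)}{(1-x^2)^{B}},
\end{equation}
where $v$ runs over the vertices, $d_v$ is the degree of $v$ and $B$ is the number of bounded edges. Our main result is that, on a graph with $N$ half-lines, $D_\G(\mu)$ has a constant value $D_j$ for $jm<\mu<(j+1)m$, and
\begin{equation}\label{formula}
\sum_{j\ge0}D_j\,x^j=\frac{P_\G(x)-Q_N(x)}{1-x}.
\end{equation}
The lengths of the edges play no role, and a positive solution exists whenever $D_j\neq0$. The following picture emerges.
\begin{itemize}
\item[(a)] For $m<\mu<2m$ the degree is $1$ exactly when $\G$ has one half-line and no tip. These are the graphs for which \cite{ast} provides ground states at all such masses, whatever the lengths. The degree is negative when $\G$ has at least two tips, or one tip and at least two half-lines. On these graphs solutions exist although $E$ is unbounded below.
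\item[(b)] For $2m<\mu<3m$ the degree is negative on every graph with at most one tip, except the stars. Together with (a), this shows that \emph{every} graph other than a star has positive solutions for a whole interval of masses.
\item[(c)] If $\G$ contains a closed path, or has at least two vertices of odd degree, there are at least $c\mu$ positive solutions for \emph{every} large $\mu$, multiples of $m$ included.
\item[(d)] On all remaining graphs there is no positive solution of large mass.
\end{itemize}
The precise statements are in Section \ref{sec3}. We stress that a vanishing degree does not imply nonexistence. Thus (c) and (d) settle the question for large masses, while in a bounded range we leave undecided the multiples of $m$ and the intervals where $D_j=0$.

Some comments on the proof are in order. One would like to obtain the degree by comparing the solutions at low and at high frequency, but there are three obstacles. Branches may end at a finite frequency, with solitons escaping along the half-lines. Vertices of even degree produce degenerate families. Finally, at high frequency the positions of the peaks are governed by exponentially small interactions, which depend on the lengths. All three obstacles disappear if the Kirchhoff condition is perturbed into a suitable \emph{inhomogeneous} Robin condition. The perturbed solutions have discrete invariants, which survive a homotopy to a Dirichlet problem where the edges are decoupled.

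\medskip
Beyond ground states, Pierotti, Soave and Verzini \cite{psv} found local minimizers of the critical energy under suitable assumptions on the graph and the mass. Noja and Pelinovsky \cite{np} analyzed the branch of the tadpole graph that contains the ground states, and showed that it extends above $\mu_\R$. Phase plane methods have given detailed descriptions on stars \cite{acfn} and on other graphs with one branching point \cite{act,act2}; see also the survey \cite{knp}. On general graphs, solutions that concentrate as $\lambda\to\infty$ were constructed in \cite{bmp,cdps,dgmp}. For the critical power, the masses of such solutions tend to multiples of $m$. A blow-up analysis for solutions of bounded Morse index, close in spirit to our compactness theorem, is in \cite{cdgjt}. Multiplicity at large mass for subcritical powers is proved in \cite{ast2}. We know of no earlier degree formula for \eqref{nls}, nor of an existence theorem on general graphs for a prescribed mass above $\mu_\R$.

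Our model is the theory of the mean field equation on surfaces, where quantization is due to Brezis--Merle and Li--Shafrir \cite{bm,ls} and the degree was computed by Chen and Lin \cite{cl}. The proofs here are different, but the programme is theirs. The labelling of the edges at a vertex as bumps or tails comes from \cite{acfn}, and following the mass along a continuum of solutions is a known strategy \cite{jzz}. The shape of $P_\G$ also recalls Gal's formula \cite{gal} for the Euler characteristics of configuration spaces of graphs.

Section \ref{sec2} defines the degree and Section \ref{sec3} states the results. The counting argument is developed in Section \ref{sec4} and applied in Section \ref{sec5}.

\section{Notation and preliminary results}\label{sec2}

The graph $\G$ is connected and has finitely many edges, $N\ge1$ of which are half-lines. Loops and multiple edges are allowed. We write $V$ for the set of vertices (points at infinity are not vertices), $\EE$ for the set of the $B$ bounded edges, and $\ell_e$ for their lengths. The compact core $\K$ consists of the vertices and the bounded edges. There are $d_v$ \emph{edge-ends} at $v$, a loop providing two, and a \emph{tip} is a vertex with $d_v=1$. The number of independent closed paths is $\beta=B-\#V+1$, and $\nodd$ is the number of vertices of odd degree. The constants $c,C>0$ depend only on $\G$.

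On a half-line, a positive $H^1$ solution satisfies $u'^2=\lambda u^2-u^6/3$, so that $\lambda>0$. We put $\lambda=t^2$ and $u(x)=\sqrt t\,w(tx)$. Then $w$ has the same mass as $u$ and solves
\begin{equation}\label{ode}
w''=w-w^5
\end{equation}
on the dilated graph $t\G$. On every half-line it is a translate of
\[
\phi(x)=A\sech^{1/2}(2x),\qquad A=3^{1/4}.
\]
For $0\le a\le A$ let
\[
g(a)=\sqrt{a^2-a^6/3},\qquad \tau(a)=\int_0^a\frac{y^2}{g(y)}\,dy,
\]
and set $g=0$, $\tau=m$ for $a>A$. Thus $|\phi'|=g(\phi)$, and $\tau(a)$ is the mass of a tail of $\phi$ that starts at height $a$. In particular $\tau(A)=m$.

\begin{lemma}\label{phase}
Let $w>0$ solve \eqref{ode} on an interval $I$, and let $h=w'^2-w^2+w^6/3$ be its first integral.
\begin{itemize}
\item[(i)] If $h>0$, then $|I|\le Ch^{-1/3}$ and $|I|\le\log_+(1/h)+C$. Hence, for any $h$, a lower bound on $|I|$ gives an upper bound on $w$ and $|w'|$.
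\item[(ii)] If $h<0$, then $w$ extends to a periodic solution with $|h|\le w^2<A^2$. As $h\to0^-$, its period $T(h)$ and its mass $m(h)$ over a half-period satisfy
\[
T(h)=\log\frac1{|h|}+O(1),\qquad m(h)=m+\frac{|h|}4\log\frac1{|h|}+O(|h|).
\]
\item[(iii)] If $w$ is monotone, with infimum $a$ and supremum $a'$, then $\int_Iw^2=\tau(a')-\tau(a)+o(1)$ as $h\to0$, uniformly with respect to $w$ and $I$.
\end{itemize}
\end{lemma}

\begin{proof}
Travel times are integrals of $(h+y^2-y^6/3)^{-1/2}$. For large $h$, rescaling $y$ by $h^{1/6}$ gives $O(h^{-1/3})$. As $h\to0$, the region $y\ge1/2$ contributes $O(1)$. For $y\le1/2$ the radicand is $(y^2+h)(1+O(y^4))$ if $h>0$. If $h<0$ it is $(y^2-y_0^2)(1+O(y^4))$, where $y_0\sim|h|^{1/2}$ is the minimum of the orbit. In both cases this region contributes $\frac12\log(1/|h|)+O(1)$. This proves (i) and the expansion of $T$.

Let $S(h)=\int w'^2dx=\int(h+y^2-y^6/3)^{1/2}dy$, the integrals being taken between a minimum and the next maximum. Then $S'=T/4$ and $S(0^-)=m/2$. Multiplying \eqref{ode} by $w$, and integrating the first integral, we find
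\[
S+m(h)=\int w^6,\qquad S-m(h)+\frac13\int w^6=\frac{hT}2 .
\]
Hence $m(h)=2S-\frac34hT=m+\frac34|h|T(h)-\frac12\int_h^0T$, and (ii) follows.

For (iii), fix a small $\eta>0$. Where $w\le\eta$ we have $w\le2w''$, so this part of $I$ has mass at most $2\eta\int w''\le C\eta$. The rest of $I$ has bounded length. There, by continuous dependence, $w$ is uniformly close to a monotone piece of $\phi$ when $h$ is small.
\end{proof}

We now reduce \eqref{nls} to finite dimension. Orient each $e\in\EE$, from a vertex $e^-$ to a vertex $e^+$, and let $v_\alpha$ be the origin of the half-line $\alpha\in\{1,\dots,N\}$. Given
\[
z=(a,b,s)\in\R^V\times\R^\EE\times\R^N,\qquad t>0,
\]
let $w_e$ be the solution of \eqref{ode} on $[0,t\ell_e]$ with $w_e(0)=a_{e^-}$ and $w_e'(0)=b_e$, and let $h_e$ be its first integral. On the half-line $\alpha$ put $w_\alpha(x)=\phi(x-s_\alpha)$; its first integral is zero. We call $w$ the collection of these functions, $M$ its total mass, and $K_v$ the sum of its outgoing derivatives at $v$. On the open set
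\[
\Omega=\{(z,t):\ t>0,\ \ a_v>0\ \text{for all }v,\ \ w_e>0\text{ on }[0,t\ell_e]\ \text{for all }e\}
\]
we define
\begin{equation}\label{defF}
F(z,t)=\Bigl((-K_v)_{v\in V},\ \bigl(w_e(t\ell_e)-a_{e^+}\bigr)_{e\in\EE},\ \bigl(\phi(s_\alpha)-a_{v_\alpha}\bigr)_{\alpha\le N}\Bigr).
\end{equation}
The zeros of $(F,\mu-M)$ correspond bijectively to the positive solutions of \eqref{nls}, and convergence in $\Omega$ implies convergence in $H^1(\G)$.

We call a set $Z$ of zeros of a continuous map $f$ \emph{isolated} if it is compact and relatively open in $f^{-1}(0)$. When source and target have the same dimension, the Brouwer degree $\deg(f,Z)$ is then defined. We use its standard properties \cite{deimling}. In particular, suppose that $f$ depends on a parameter in a compact interval, and that $Y$ is an isolated set of zeros of the whole family. Then all the slices of $Y$ have the same degree. If this degree is not zero, $Y$ contains a connected set that meets the first and the last slice (Leray--Schauder continuation).

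\begin{definition}
If the zero set $Z_\mu$ of $(F,\mu-M)$ in $\Omega$ is compact, the \emph{degree of $\G$ at mass $\mu$} is
$D_\G(\mu)=\deg\bigl((F,\mu-M),Z_\mu\bigr)$.
\end{definition}

\section{Statement of the main results}\label{sec3}

The first theorem shows that the degree is defined outside a discrete set of masses.

\begin{theorem}[quantization]\label{teoquant}
Let $u_n$ be positive solutions on $\G$ whose masses converge to a number $\mu$ that is not an integer multiple of $m$. Then a subsequence converges in $H^1(\G)$ to a positive solution of mass $\mu$, and the frequencies converge as well.
\end{theorem}

\begin{theorem}[degree formula]\label{teodeg}
Let $j\ge0$ be an integer and $jm<\mu<(j+1)m$. Then $D_\G(\mu)$ equals the coefficient $D_j$ defined by \eqref{defP} and \eqref{formula}. In particular, if $D_j\ne0$, problem \eqref{nls} has a positive solution for every $\mu$ in this interval.
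\end{theorem}

The first polynomials are
\[
Q_1=1-x,\quad Q_2=1-x^2,\quad Q_3=(1-x)^2(1+2x),\quad Q_4=(1-x^2)(1-3x^2).
\]
The form of $Q_2$ shows that inserting a vertex of degree two does not change $P_\G$. Here are three examples. In each of them $D_j=0$ for the values of $j$ that are not listed.
\begin{itemize}
\item For the tadpole (a loop attached to a half-line), $D_j=(-1)^{j-1}$ for $j\ge1$.
\item For the signpost of \cite{ast} (a loop joined to a line by a bounded edge), $D_j=(-1)^j(2j-7)$ for $j\ge2$.
\item For a line with a loop attached at one point, $D_j=-2$ for $j\ge2$. This agrees with two evident solutions: $w$ equals $1$ on the loop and a translate of $\phi$ on the line.
\end{itemize}
Thus the tadpole has positive solutions at all masses above $m$, and the other two graphs at all masses above $2m$, except possibly at the multiples of $m$.

\begin{corollary}[intervals of masses]\label{corint}
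Assume that $\G$ is not a star, and let $n_1$ be the number of its tips.
\begin{itemize}
\item[(i)] If $n_1\ge2$, or $n_1=1$ and $N\ge2$, or $n_1=0$ and $N=1$, there is a positive solution for every $\mu\in(\mu_{\R^+},\mu_\R)$.
\item[(ii)] If $n_1\le1$, there is a positive solution for every $\mu\in(\mu_\R,\frac32\mu_\R)$.
\end{itemize}
\end{corollary}

For large masses the answer is complete, and includes the multiples of $m$.

\begin{theorem}[large masses]\label{teolarge}
\leavevmode
\begin{itemize}
\item[(i)] If $\G$ is a tree with at most one vertex of odd degree, the masses of its positive solutions are bounded above.
\item[(ii)] For every other graph there exist $c,\mu_0>0$ such that \eqref{nls} has at least $c\mu$ distinct positive solutions for every $\mu\ge\mu_0$.
\end{itemize}
\end{theorem}

\begin{remark}
The sign with which a solution is counted has a variational meaning, though we shall not use it. Suppose that $\mathcal L=-d^2/dx^2+1-5w^4$ is invertible on $t\G$, and that $dM/dt\ne0$ along the branch through $w$. Then the solution contributes $(-1)^n$, where $n$ is its Morse index for $E$ at fixed mass.

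Indeed, eliminating $b$ and $s$, one writes $\det\partial_zF$ as the product of the numbers $\partial_{b_e}w_e(t\ell_e)$ and $\phi'(s_\alpha)$ and of the determinant of the Dirichlet-to-Neumann matrix of $\mathcal L$. By Sturm's theorem its sign is $(-1)^{n(\mathcal L)}$, where $n(\mathcal L)$ is the number of negative eigenvalues. (If some edge has a Dirichlet kernel, argue with $\mathcal L+\eta$ and let $\eta\downarrow0$.) The Jacobian of $(F,\mu-M)$ is $-(dM/dt)\det\partial_zF$. Finally, $n=n(\mathcal L)-1$ if $dM/dt>0$ and $n=n(\mathcal L)$ otherwise \cite{gss}.
\end{remark}

The corollary can be deduced at once from Theorem \ref{teodeg}.

\begin{proof}[Proof of Corollary \ref{corint}]
Remove the vertices of degree two. Since $\G$ is not a star, we still have $B\ge1$. For $d\ge3$ we have $Q_d=1-dx^2+O(x^3)$, and the degrees of the vertices other than the tips add up to $2B+N-n_1$. Therefore
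\[
P_\G=(1-x)^{n_1}\bigl(1-(B+N-n_1)x^2+O(x^3)\bigr).
\]
Inserting this in \eqref{formula} we obtain $D_0=0$ and
\[
D_1=\begin{cases}1-n_1&\text{if }N=1,\\ -n_1&\text{if }N\ge2,\end{cases}
\qquad
D_2=\binom{n_1}2-B-\begin{cases}1&\text{if }N=2,\\ 0&\text{if }N\ne2.\end{cases}
\]
Thus $D_1\ne0$ in case (i), and $D_2<0$ in case (ii).
\end{proof}

\section{A general counting argument}\label{sec4}

For $\eps\ge0$ and $\theta\in[0,1]$, let $F^{\eps,\theta}$ be obtained from \eqref{defF} by replacing $-K_v$ with $\eps(a_v-\eps)-\theta K_v$. Its zeros are the positive, continuous solutions of \eqref{ode} on $t\G$ such that
\begin{equation}\label{robin}
\theta K_v=\eps(a_v-\eps)\qquad\text{for all }v\in V.
\end{equation}
We write $F^\eps=F^{\eps,1}$, so that $F^0=F$.

When $\eps>0$ and $\theta=0$, condition \eqref{robin} reads $a_v=\eps$, and the edges are decoupled. One can then put $a_v=\eps$ in the other components of the map without changing the degree. So the degree of a product set of zeros is the product of the degrees of the scalar maps
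\begin{equation}\label{scalar}
f_e(b_e)=w_e(t\ell_e)-\eps\quad(\text{with }w_e(0)=\eps),\qquad s_\alpha\mapsto\phi(s_\alpha)-\eps .
\end{equation}
For $\eps<A$ the second map has a negative zero, of degree $1$, and a positive zero, of degree $-1$.

We examine in turn bounded, high and low frequencies.

\begin{lemma}\label{bounded}
Let $(z_n,t_n)$ be zeros of $F^{\eps_n,\theta_n}$, with $t_n\to t\in(0,\infty)$, $\eps_n\to\eps$ and $\theta_n\to\theta$. Assume that $\eps>0$ or $\theta=1$. Then, along a subsequence, one of the following holds:
\begin{itemize}
\item[(i)] $(z_n,t_n)$ converges in $\Omega$;
\item[(ii)] $\eps=0$, $w_n\to0$ uniformly on the core, and the masses tend to $2im$ for some integer $i\in[0,N]$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{phase}(i), a subsequence converges in $C^1_{\rm loc}$ on every edge to a solution $w\ge0$ of \eqref{ode} and \eqref{robin}. If $w$ is positive at all vertices, it is positive everywhere and the $s_\alpha$ are bounded, which gives (i).

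If $w(v)=0$, all outgoing derivatives at $v$ are nonnegative, while $\theta K_v=-\eps^2$. Hence $\eps=0$ and these derivatives vanish. Then $w\equiv0$ on the edges at $v$ and, by connectedness, on the whole graph. So every $s_\alpha$ tends to $\pm\infty$, and the mass on each half-line tends to $2m$ or to $0$.
\end{proof}

At high frequency a solution looks like a collection of half-solitons, and we need an exact way of counting them. Fix $\delta\in(0,1/10)$ so small that
\begin{equation}\label{mh}
m<m(h)\le2m\qquad\text{for }-\delta\le h<0;
\end{equation}
a further smallness condition appears in Lemma \ref{charge}. We call a zero of $F^{\eps,\theta}$ \emph{solitonic} if $|h_e|\le\delta$ for all $e\in\EE$. In this case $w'\ne0$ wherever $1/2\le w\le1$. Inside the edges, the local maxima are therefore higher than $1$ and the local minima are lower than $1/2$.

Fix a smooth nondecreasing function $\zeta$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. The \emph{charge}
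\[
q=\int_{t\G}|(\zeta\circ w)'|\,dx
\]
is continuous on $\Omega$. For a solitonic zero, let $p$ be the number of local maxima inside the edges. Let $k_v$ be the number of edge-ends along which $w$ increases on leaving $v$, and put $\kappa_v=2k_v-d_v$. The interior critical points cut the edges into monotone arcs, and summing over these arcs we get
\begin{equation}\label{qformula}
q=2p-\sum_v\kappa_v\zeta(a_v).
\end{equation}
Let $\nu_e$ be the number of arcs of $e$ that join two interior critical points. They are half-periods, and occur only if $h_e<0$. There are at most $2B+2N$ other arcs, and each has bounded mass. Hence
\begin{equation}\label{qM}
\sum_e\nu_e\le q\le\sum_e\nu_e+C,\qquad \Bigl|M-\sum_{h_e<0}\nu_e\,m(h_e)\Bigr|\le C .
\end{equation}
Moreover,
\begin{equation}\label{length}
\nu_eT(h_e)\le2t\ell_e\le(\nu_e+2)T(h_e)\qquad\text{if }h_e<0 .
\end{equation}
Together with Lemma \ref{phase}(i) and (ii), this gives, for either sign of $h_e$,
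\begin{equation}\label{hsmall}
|h_e|\le C\exp\bigl(-2t\ell_e/(\nu_e+2)\bigr)\le C\exp\bigl(-2t\ell_e/(q+2)\bigr).
\end{equation}

\begin{lemma}\label{charge}
If $\delta$ is small enough, the following holds for $0\le\eps\le\delta$.
\begin{itemize}
\item[(i)] The charge of a solitonic zero of $F^\eps$ is an integer.
\item[(ii)] Consider zeros of $F^{\eps_n}$ with $t_n\to\infty$ and $\eps_n\to0$. Assume that their masses are bounded, or that they are solitonic with bounded charges. Then they are eventually solitonic, their charges are bounded, and $M-mq\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $a_v\notin(1/2,1)$, then $\zeta(a_v)$ is an integer. Otherwise $g(a_v)\ge2/5$ and $K_v=\kappa_vg(a_v)+O(\delta)$. Since $K_v=O(\delta)$ by \eqref{robin}, we get $\kappa_v=0$ for small $\delta$. Now use \eqref{qformula}.

(ii) In both cases $h_e\to0$. In the second case this follows from \eqref{hsmall}. In the first it follows from Lemma \ref{phase}(i) and from the bound $|h_e|t\ell_e\le M$, valid when $h_e<0$. By \eqref{qM}, the charge and the number of arcs are bounded. The heights of the interior maxima tend to $A$, and those of the interior minima tend to $0$. Summing Lemma \ref{phase}(iii) over the arcs and using \eqref{qformula}, we find
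\[
M-mq=-\sum_v\kappa_v\bigl(\tau(a_v)-m\zeta(a_v)\bigr)+o(1).
\]
Along a subsequence, $\kappa_v$ is constant and $a_v\to a\in[0,A]$. By \eqref{robin}, $\kappa_vg(a)=0$. So either $\kappa_v=0$ or $a\in\{0,A\}$, and in both cases the corresponding term tends to zero.
\end{proof}

By \eqref{hsmall} we can fix $L\ge1$ such that $|h_e|<\delta$ for every solitonic zero with $t\ge L(q+1)$. We also require that $L\ell_e\ge T(-\delta)$ for all $e$. For $t\ge L(j+1)$ let
\[
Z_j(\eps,t)=\{z:\ (z,t)\text{ is a solitonic zero of }F^\eps\text{ with }q=j\},
\]
and write $P_\G(x)=\sum_j\gamma_jx^j$. The next result is the heart of the paper.

\begin{proposition}[count at high frequency]\label{high}
Let $t\ge L(j+1)$. Assume that $0<\eps\le\delta$, or that $\eps=0$ and $j>2N$. Then $Z_j(\eps,t)$ is isolated and
\[
\deg\bigl(F^\eps(\cdot,t),Z_j(\eps,t)\bigr)=\gamma_j .
\]
\end{proposition}

\begin{proof}
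\emph{Step 1: the degree does not depend on $(\eps,t)$.} Let $(\eps,t)$ range over a compact set of admissible values. The union of the sets $Z_j(\eps,t)$ is relatively open in the zero set, by the choice of $L$ and by Lemma \ref{charge}(i). It is compact by Lemma \ref{bounded}, because alternative (ii) of that lemma forces $\eps\to0$ and $q\le2N$. Hence the union is isolated, and the degree is constant. From now on $\eps\in(0,\delta]$ is fixed and $t$ is as large as we need.

\medskip\noindent
\emph{Step 2: types.} Let $Y$ be the set of pairs $(z,\theta)$, $\theta\in[0,1]$, such that $(z,t)$ is a solitonic zero of $F^{\eps,\theta}$ with $q\le2j+3\sum_vd_v$. It is compact by Lemma \ref{bounded}. By \eqref{hsmall}, $h_e\to0$ uniformly on $Y$ as $t\to\infty$.

We claim that, for large $t$, no outgoing derivative at a vertex vanishes on $Y$. Suppose that one of them vanishes at $v$, along a sequence $t\to\infty$. Then $a_v^2-a_v^6/3\to0$, and all the outgoing derivatives at $v$ tend to zero. But then \eqref{robin} gives $a_v\to\eps$, which is impossible since $g(\eps)>0$.

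Define the \emph{type} $(\sigma,r)$ of a point of $Y$ as follows: $\sigma$ lists the signs of the outgoing derivatives at all edge-ends, and $r_e$ is the number of interior minima on $e\in\EE$. By the claim, the type is constant near each point of $Y$. Since maxima and minima alternate,
\begin{equation}\label{peaks}
p=\sum_e(r_e-1)+\sum_vk_v .
\end{equation}
We only consider types with $\sum_e(r_e-1)\le j$. Every element of $Z_j(\eps,t)$ has such a type, because $r_e-1\le\nu_e$. By \eqref{qformula} and \eqref{peaks}, the bound on $q$ in the definition of $Y$ is automatic for these types. So the solitonic zeros of each of these types form an isolated set, whose degree is the same at $\theta=1$ and at $\theta=0$.

\medskip\noindent
\emph{Step 3: at $\theta=1$ the type determines the charge.} As $t\to\infty$, any limit $a$ of $a_v$ satisfies
\[
\kappa_vg(a)=\eps(a-\eps),\qquad 0\le a\le A .
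\]
If $\kappa_v<0$, then $a\le\eps<1/2$. If $\kappa_v>0$, then $g(a)<\eps a$, whence $a>1$. Thus, for large $t$, we have $2k_v-\kappa_v\zeta(a_v)=\min(2k_v,d_v)$; this is obvious when $\kappa_v=0$. By \eqref{qformula} and \eqref{peaks},
\begin{equation}\label{qtype}
q=2\sum_e(r_e-1)+\sum_v\min(2k_v,d_v).
\end{equation}

\medskip\noindent
\emph{Step 4: the degree of a type at $\theta=0$.} We use \eqref{scalar}. A half-line contributes $-1$ if its sign is positive, and $1$ otherwise. Consider a bounded edge $e$, with signs $\sigma_-$ and $\sigma_+$ at its ends. Recall that $h_e\to0$ as $t\to\infty$, by \eqref{hsmall}. If $r_e=0$, then $w_e\ge\eps$ on the whole edge. This is impossible for large $t$, so the type is empty.

If $r_e\ge1$, then $h_e<0$. Fix $h_0<0$ with $|h_0|<\min(\delta,g(\eps)^2)$. For large $t$, all the zeros in question have $h_e\in(h_0,0)$. For $h\in[h_0,0)$, start the solution at height $\eps$ with slope
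\[
b=\sigma_-\sqrt{g(\eps)^2+h}.
\]
Let $\Lambda(h)$ be the unique time at which it has passed exactly $r_e$ minima and crosses the level $\eps$ with a slope of sign $-\sigma_+$. The function $\Lambda$ is continuous and tends to $+\infty$ as $h\to0^-$, while $\Lambda(h_0)<t\ell_e$ for large $t$. The zeros of $f_e$ of the given type are the solutions of $\Lambda(h)=t\ell_e$. Near them, $f_e$ has the sign of $\sigma_+(\Lambda-t\ell_e)$. Since $h$ is an increasing function of $\sigma_-b$, their total degree is $\sigma_-\sigma_+$.

Thus every edge-end with a positive sign contributes a factor $-1$. A type has degree $(-1)^{\sum_vk_v}$ if all $r_e\ge1$, and degree zero otherwise. By \eqref{qtype}, the degree of $Z_j(\eps,t)$ is the coefficient of $x^j$ in
\[
\prod_{e\in\EE}\Bigl(\sum_{r\ge1}x^{2(r-1)}\Bigr)\prod_{v\in V}\Bigl(\sum_{k=0}^{d_v}(-1)^k\binom{d_v}kx^{\min(2k,d_v)}\Bigr)=P_\G(x).\qedhere
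\]
\end{proof}

At low frequency the core of $t\G$ shrinks to a point. We denote by $i$ the number of indices $\alpha$ with $s_\alpha>0$.

\begin{lemma}\label{collapse}
There is $t_*>0$ such that $\osc_{t\K}w\le Ct$ for all zeros of $F^\eps$ with $t\le t_*$ and $0\le\eps\le\delta$. If $t_n\to0$ and $\eps_n\to\eps$, then along a subsequence $i$ is constant, $w_n$ tends uniformly on the core to a constant $a\in[0,A]$, and
\begin{equation}\label{star}
(2i-N)g(a)=\eps(a-\eps)\,\#V,\qquad M\to2im-(2i-N)\tau(a).
\end{equation}
\end{lemma}

\begin{proof}
Let $t\le1$ and $W=\max_{t\K}w$, and let $J_v$ be the part of $K_v$ that comes from the bounded edges. By \eqref{robin}, $|J_v|\le C(1+W)$. Since $\int_{t\K}w''=-\sum_vJ_v$ and $w''\le1$, we also have $\int_{t\K}|w''|\le C(1+W)$. Fix a vertex $v_0$. Integrating by parts,
\[
\int_{t\K}w'^2=-\int_{t\K}w''(w-a_{v_0})-\sum_vJ_v(a_v-a_{v_0})\le C(1+W)\osc_{t\K}w .
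\]
As $(\osc_{t\K}w)^2\le Ct\int_{t\K}w'^2$, this gives
\begin{equation}\label{osc}
\osc_{t\K}w\le Ct(1+W).
\end{equation}
At the origin of a half-line $w\le A$, so $W\le A+\osc_{t\K}w$, and the first claim follows. In particular $\sum_vJ_v=O(t)$, and summing \eqref{robin} over $v$ gives the equation in \eqref{star}. Finally, the mass on the half-line $\alpha$ is $2m-\tau(a_{v_\alpha})$ if $s_\alpha>0$, and $\tau(a_{v_\alpha})$ otherwise.
\end{proof}

\begin{proposition}[count at low frequency]\label{low}
Let $jm<\mu<(j+1)m$. If $\eps>0$ is small enough, and $t$ is small enough depending on $\eps$, then $F^\eps(\cdot,t)$ has no zero with $M=\mu$. Its zeros with $M<\mu$ have degree
\[
\sum_{i:\ \min(2i,N)\le j}(-1)^i\binom Ni .
\]
\end{proposition}

\begin{proof}
In \eqref{star} with $\eps>0$, we have $a\le\eps$ if $2i<N$. If $2i>N$, then $g(a)<\eps a\,\#V$, so that $a=A-O(\eps^2)$. In all cases the limit mass differs from $m\min(2i,N)$ by a quantity that vanishes with $\eps$. So, for $\eps$ and then $t$ small, $M\ne\mu$, and $M<\mu$ if and only if $\min(2i,N)\le j$. It remains to show that the zeros with given signs of $s_1,\dots,s_N$ have degree $(-1)^i$.

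Consider the zeros of $F^{\eps,\theta}(\cdot,t)$, $\theta\in[0,1]$, with $w\le2A$ on the core. At $\theta=1$ these are all the zeros, by Lemma \ref{collapse}. They satisfy $|w''|\le C$. Let $v$ be a vertex where $a_v$ is largest. Then $w\le a_v+Ct^2$ on the core, and the outgoing derivatives at $v$ along bounded edges are at most $Ct$. By \eqref{robin},
\[
\eps(a_v-\eps)\le Ct+Ng(a_v).
\]
Since $g=0$ on $[A,\infty)$, this keeps $a_v$ below and away from $A$ as $t\to0$, uniformly in $\theta$. Hence $w<A$ on the core, and no $s_\alpha$ vanishes. By Lemma \ref{bounded}, the zeros under consideration with given signs of the $s_\alpha$ form an isolated set, and we may compute its degree at $\theta=0$.

There the half-lines contribute $(-1)^i$. On a bounded edge, the zeros in question have $|b_e|\le Ct$ by Rolle's theorem. For $|b_e|\le1$ and small $t$ we have $0<w_e<2A$ and $f_e(b_e)=t\ell_eb_e+O(t^2)$. So each bounded edge contributes $1$.
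\end{proof}

\section{Proof of the main results}\label{sec5}

\begin{proof}[Proof of Theorem \ref{teoquant}]
We prove slightly more. Let $(z_n,t_n)$ be zeros of $F^{\eps_n}$, with $0\le\eps_n\to0$ and $M\to\mu$. We show that a subsequence converges in $\Omega$.

If $t_n\to\infty$ along a subsequence, $\mu$ is a multiple of $m$ by Lemma \ref{charge}. If $t_n\to0$ along a subsequence, \eqref{star} gives $2i=N$ or $a\in\{0,A\}$, so that $\mu$ equals $Nm$ or $2im$. Both cases are excluded, and so is alternative (ii) of Lemma \ref{bounded}. Hence alternative (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teodeg}]
By the preceding proof there is $\eps_0>0$ such that the zeros of $(F^\eps,\mu-M)$, $0\le\eps\le\eps_0$, lie in a fixed compact subset of $\Omega$. So $D_\G(\mu)$ is the degree of $(F^\eps,\mu-M)$ for any such $\eps$.

By Lemma \ref{charge}(ii), we can reduce $\eps_0$ and find $t_1\ge L(j+1)$ with the following property. For $\eps\le\eps_0$ and $t\ge t_1$, the map $F^\eps(\cdot,t)$ has no zero with $M=\mu$, and its zeros with $M<\mu$ form the set $\bigcup_{k\le j}Z_k(\eps,t)$. Now fix a small $\eps>0$, and choose $t_0<t_1$ so that Proposition \ref{low} applies for $t\le t_0$. Let $\Delta_0$ and $\Delta_1$ be the degrees of the zeros with $M<\mu$ of $F^\eps(\cdot,t_0)$ and $F^\eps(\cdot,t_1)$.

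Consider the function
\[
\psi=\min(\mu-M,\ t-t_0,\ t_1-t).
\]
For $\rho\ge0$, the zeros of $(F^\eps,\psi-\rho)$ lie in the set $\{F^\eps=0,\ t_0\le t\le t_1\}$, which is compact by Lemma \ref{bounded}. There are none when $\rho$ is large, so $(F^\eps,\psi)$ has degree zero. Its zeros split into three disjoint compact sets, near which $\psi$ coincides with $\mu-M$, $t-t_0$ and $t_1-t$ respectively. Therefore $0=D_\G(\mu)+\Delta_0-\Delta_1$. By Propositions \ref{high} and \ref{low},
\[
D_\G(\mu)=\sum_{k\le j}\gamma_k-\sum_{i:\ \min(2i,N)\le j}(-1)^i\binom Ni ,
\]
which is the coefficient of $x^j$ in $(P_\G-Q_N)/(1-x)$.
\end{proof}

For large masses we need branches of solutions with large charge. We call an integer $j>2N$ \emph{good} if, for every $t'>L(j+1)$, there is a connected set of solitonic zeros of $F$, all of charge $j$, which contains a point with $t=L(j+1)$ and a point with $t=t'$.

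\begin{lemma}\label{good}
Assume that $\G$ is not a tree with at most one vertex of odd degree. Then every interval $[n,n+C]$, with $n$ large, contains a good integer.
\end{lemma}

\begin{proof}
Either $\beta+\nodd\ge2$, or $\beta=1$ and $\nodd=0$.

\medskip\noindent
\emph{Case 1: $\beta+\nodd\ge2$.} By Proposition \ref{high} with $\eps=0$ and Leray--Schauder continuation, every $j>2N$ with $\gamma_j\ne0$ is good. We have
\[
Q_d(x)=\sum_{2k<d}(-1)^k\binom dk(x^{2k}-x^d).
\]
Using $\sum_{k\le n}(-1)^k\binom dk=(-1)^n\binom{d-1}n$ and $(d-2k)\binom dk=d\binom{d-1}k-d\binom{d-1}{k-1}$, we obtain
\[
Q_{2n+1}(-1)=2(-1)^n\binom{2n}n,\qquad Q_{2n}(-1)=0,\qquad Q_{2n}'(-1)=2(-1)^{n-1}\binom{2n-2}{n-1}.
\]
Hence $P_\G$ has a pole at $x=-1$ of order
\[
B-(\#V-\nodd)=\beta+\nodd-1\ge1,
\]
and is not a polynomial. On the other hand, $(1-x^2)^BP_\G$ is a polynomial, so for large $j$ the $\gamma_j$ obey a linear recurrence of order $2B$. If $2B$ consecutive ones vanished, all the following ones would vanish too, which is impossible.

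\medskip\noindent
\emph{Case 2: $\beta=1$ and $\nodd=0$.} Now $\G$ consists of a closed path $\Gamma$, of length $\ell$, and of trees attached to its vertices. Every vertex has even degree in its tree, the point of attachment included. Working outwards, we define on each tree a continuous function $\xi$ that vanishes at the point of attachment, has constant slope $\pm1$ on each edge, and has outgoing slopes with sum zero at each vertex.

For an integer $n\ge1$ and $h\in[-\delta,0)$ let $t(h)=nT(h)/\ell$. On $t\Gamma$ let $w$ be the periodic solution with first integral $h$ and with a maximum at a fixed point of $\Gamma$. On the tree attached at $v$, let $w$ take the value $\phi(y_v+t\xi(x))$ at the point $tx$, where $y_v>0$ and $\phi(y_v)=w(v)$. This is possible because $w(v)<A$.

We obtain a continuous curve of solitonic zeros of $F$. Its charge $j$ is constant by Lemma \ref{charge}(i), and $2n\le j\le2n+2(B+N)$. Moreover $t(-\delta)\le L(j+1)$, and $t(h)\to\infty$ as $h\to0^-$. Thus $j$ is good when $n>N$.
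\end{proof}

\begin{proof}[Proof of Theorem \ref{teolarge}]
(ii) Let $j$ be good and large, and consider a solitonic zero of $F$ with charge $j$ and $t=L(j+1)$. By \eqref{qM}, some edge has $\nu_e\ge j/(2B)$. By \eqref{length}, $T(h_e)\le C$ on this edge. So $h_e\in[-\delta,-c]$, and $m(h_e)\ge m+c$ by \eqref{mh}. Using \eqref{mh} on the other edges as well, we deduce from \eqref{qM} that
\[
M\ge(m+c_1)j
\]
for large $j$, with $c_1>0$ independent of $j$. On the other hand, by Lemma \ref{charge}(ii), the mass of the solitonic zeros of charge $j$ tends to $mj$ as $t\to\infty$. By connectedness, every $\mu\in(mj,(m+c_1)j]$ is the mass of a positive solution of charge $j$.

Given a large $\mu$, Lemma \ref{good} provides at least $c\mu$ good integers in the interval $[\mu/(m+c_1),\mu/m)$. They yield solutions of mass $\mu$ with different charges, which are therefore distinct.

\medskip
(i) We may assume $B\ge1$, since otherwise $M\le2mN$. When $t$ is bounded, the mass is bounded by Lemma \ref{collapse} and Lemma \ref{phase}(i). So let $t$ be large, and put $\ell_*=\min_e\ell_e$. We claim that
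\begin{equation}\label{claim}
|h_e|\le C\exp(-t\ell_*)\qquad\text{for all }e\in\EE .
\end{equation}
Root the tree at the vertex of odd degree, or at any vertex if there is none. We argue by induction towards the root, starting from the half-lines, whose first integral is zero.

If $h_e\ge0$, then \eqref{claim} follows from Lemma \ref{phase}(i). Let $h_e<0$, and let $v$ be the endpoint of $e$ farther from the root. Since $d_v$ is even, an odd number of other edges leave $v$, and the claim holds for them. Call $h_k$ their first integrals and $b_k$ their outgoing derivatives at $v$, and call $b$ the outgoing derivative along $e$. With $g=g(a_v)>0$ we have $b^2=g^2-|h_e|$ and $b_k^2=g^2+h_k$, so that
\[
\bigl||b_k|-g\bigr|\le|h_k|/g .
\]
A sum of an odd number of terms $\pm g$ has modulus at least $g$. Hence the Kirchhoff condition gives $|b|\ge g-\sum_k|h_k|/g$, and
\[
|h_e|=(g+|b|)(g-|b|)\le2\sum_k|h_k| .
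\]
This proves \eqref{claim}. For large $t$ the solution is thus solitonic, and $T(h_e)\ge t\ell_*/2$ whenever $h_e<0$. By \eqref{length}, $\nu_e\le4\ell_e/\ell_*$, and $M\le C$ by \eqref{qM}.
\end{proof}

\begin{remark}[compact graphs]
If $\G$ is compact, Theorems \ref{teoquant} and \ref{teodeg} hold with $Q_N$ replaced by $0$, and the conclusion of Theorem \ref{teolarge}(ii) always holds. Indeed $\lambda>0$, as one sees by integrating the equation, and only the low frequency analysis has to be changed.

Estimate \eqref{osc} is still valid, and summing \eqref{robin} gives $\int_{t\G}(w^5-w)\le CW$. For small $t$ it follows that $W\le4$ or $tW^4\le C$, so that $M\le C\sqrt t$ uniformly in $\eps\le\delta$. Hence $\Delta_0$ is the degree of all the zeros of $F^\eps(\cdot,t_0)$. By Lemma \ref{bounded}, this degree does not change if we first lower $\theta$ to $0$ and then increase $\eps$. For large $\eps$ there are no zeros, by Lemma \ref{phase}(i), and so $\Delta_0=0$.
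\end{remark}

\begin{thebibliography}{99}\small

\bibitem{acfn} R. Adami, C. Cacciapuoti, D. Finco, D. Noja, Stationary states of NLS on star graphs, \emph{Europhys. Lett.} 100 (2012), 10003.

\bibitem{ast} R. Adami, E. Serra, P. Tilli, Negative energy ground states for the $L^2$-critical NLSE on metric graphs, \emph{Comm. Math. Phys.} 352 (2017), 387--406.

\bibitem{ast2} R. Adami, E. Serra, P. Tilli, Multiple positive bound states for the subcritical NLS equation on metric graphs, arXiv:1706.07654.

\bibitem{act} F. Agostinho, S. Correia, H. Tavares, Classification and stability of positive solutions to the NLS equation on the $\mathcal T$-metric graph, arXiv:2306.13521.

\bibitem{act2} F. Agostinho, S. Correia, H. Tavares, A comprehensive study of bound-states for the nonlinear Schr\"odinger equation on single-knot metric graphs, arXiv:2502.14097.

\bibitem{bmp} G. Berkolaiko, J. L. Marzuola, D. E. Pelinovsky, Edge-localized states on quantum graphs in the limit of large mass, \emph{Ann. Inst. H. Poincar\'e C} 38 (2021), 1295--1335.

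\bibitem{bm} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, \emph{Comm. Partial Differential Equations} 16 (1991), 1223--1253.

\bibitem{cdgjt} P. Carrillo, C. De Coster, D. Galant, L. Jeanjean, C. Troestler, Blow-up analysis and a priori bounds for NLS equations on metric graphs, arXiv:2605.02879.

\bibitem{cl} C.-C. Chen, C.-S. Lin, Topological degree for a mean field equation on Riemann surfaces, \emph{Comm. Pure Appl. Math.} 56 (2003), 1667--1727.

\bibitem{cdps} H. Chen, S. Dovetta, A. Pistoia, E. Serra, Existence and multiplicity of peaked bound states for nonlinear Schr\"odinger equations on metric graphs, arXiv:2310.11315.

\bibitem{deimling} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{dgmp} S. Dovetta, M. Ghimenti, A. M. Micheletti, A. Pistoia, Peaked and low action solutions of NLS equations on graphs with terminal edges, arXiv:1907.05763.

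\bibitem{gal} \'S. R. Gal, Euler characteristic of the configuration space of a complex, \emph{Colloq. Math.} 89 (2001), 61--67.

\bibitem{gss} M. Grillakis, J. Shatah, W. Strauss, Stability theory of solitary waves in the presence of symmetry II, \emph{J. Funct. Anal.} 94 (1990), 308--348.

\bibitem{jzz} L. Jeanjean, J. Zhang, X. Zhong, A global branch approach to normalized solutions for the Schr\"odinger equation, \emph{J. Math. Pures Appl.} 183 (2024), 44--75.

\bibitem{knp} A. Kairzhan, D. Noja, D. E. Pelinovsky, Standing waves on quantum graphs, arXiv:2201.08114.

\bibitem{ls} Y. Y. Li, I. Shafrir, Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two, \emph{Indiana Univ. Math. J.} 43 (1994), 1255--1270.

\bibitem{np} D. Noja, D. E. Pelinovsky, Standing waves of the quintic NLS equation on the tadpole graph, \emph{Calc. Var. Partial Differential Equations} 59 (2020), 173.

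\bibitem{psv} D. Pierotti, N. Soave, G. Verzini, Local minimizers in absence of ground states for the critical NLS energy on metric graphs, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 151 (2021), 705--733.

\end{thebibliography}

\end{document}
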